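# Beyond scaffolds: gluing, obstructions and universality in the electrical inverse problem

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are simple, countable and locally finite. Their vertices are divided into boundary and interior vertices, $V=B\sqcup I$, and no interior vertex is isolated. (Loops and parallel edges are never recoverable over a field with more than two elements.) For a field $F$ and weights $w:E\to F^\times$, put
$$Lu(x)=\sum_{y\sim x}w_{xy}\,(u(x)-u(y)).$$
A function $u$ is *harmonic* if $Lu=0$ on $I$. The *boundary behavior* is
$$\Lambda(w)=\{(u|_B,\,Lu|_B):u\text{ harmonic}\}.$$
The graph is *recoverable over $F$* if $w\mapsto\Lambda(w)$ is injective.

A *boundary edge* has both ends in $B$. A *spike* joins an interior vertex to a boundary vertex of degree one, its *tip*. A finite graph is *layerable* if all its edges can be removed by successively deleting boundary edges and contracting spikes.

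Write $N[v]$ for the closed neighborhood of $v$. For finite $T\subset I$, put
$$U(T)=\{v\notin T: v\text{ has exactly one neighbor in }T\}.$$

### Previous results

Curtis–Ingerman–Morrow [3] and Colin de Verdière–Gitler–Vertigan [4] characterized the circular planar graphs that are recoverable for positive weights. Johnson [8] extended this to signed and nonlinear conductors.

For arbitrary graphs, the strongest general combinatorial criterion I know is Jekel's main theorem [6, §4.5]. It says that graphs *recoverable by scaffolds* are recoverable over every field, and that this condition pulls back along unramified harmonic morphisms.

Later work treats particular families, including graphs in a punctured disk [1] and nearest-neighbor hypercubic lattices in higher dimensions (Deng–Jin [5]). Layerability is characterized algebraically in [7], by invariants that do not test recoverability. The problem of characterizing recoverable graphs is raised in [6, §9.2] and, for positive weights, in [10, §5].

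### New results

Section 2 defines a combinatorial condition, *recoverability by gluing*. It gives a strict strengthening of Jekel's theorem.

**Theorem 1.**

1. A graph recoverable by gluing is recoverable over every field.
2. If $G\to H$ is an unramified harmonic morphism and $H$ is recoverable by gluing, then so is $G$.
3. Every graph recoverable by scaffolds is recoverable by gluing.
4. There is a graph on 17 vertices that is recoverable by gluing, although none of its edges is recoverable by a scaffold.

The next theorem goes in the converse direction. It shows that the layerability built into these criteria is necessary.

**Theorem 2.** Suppose $G$ is recoverable over some infinite field. Then every finite nonempty $T\subset I$ satisfies:

1. $|U(T)|\ge3$;
2. $U(T)\not\subset N[b]$ for every vertex $b\notin T$.

In particular, if $G$ is finite, it is layerable.

For Cayley graphs the two theorems combine into an exact characterization. A *finite domain* in a Cayley graph is a finite subgraph, with any choice of interior vertices that retain all their Cayley edges. Consider the following form of the unique product property for a group $\Gamma$.

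> **(P)** For all finite $A,C\subset\Gamma$ with $|A|\ge2$ and $C\neq\varnothing$, at least two different $a\in A$ occur in a product $ac$ that has only one factorization in $A\times C$.

**Theorem 3.** Let $\Gamma$ be a finitely generated group that surjects onto $\mathbb Z^2$. The following are equivalent for the class of all finite domains in all locally finite Cayley graphs of $\Gamma$.

1. They are all recoverable by gluing.
2. They are all recoverable over every field.
3. They are all recoverable over some infinite field.
4. $\Gamma$ satisfies (P).

Every left-orderable group satisfies (P).

Thus the inverse problem is uniquely solvable on every finite domain in $\mathbb Z^d$, $d\geq2$, for **every finite generating stencil** and over every field. The same holds for nonabelian free groups of finite rank and for noncyclic finitely generated torsion-free nilpotent groups. The path shows that $\mathbb Z^2$ cannot be replaced by $\mathbb Z$.

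Finally, we determine how hard the general characterization problem is.

**Theorem 4.** From a finite system $\Sigma$ of integer polynomial equations, one can construct in polynomial time a layerable graph $G_\Sigma$ with four interior vertices such that, for every infinite field $F$,
$$G_\Sigma\text{ is recoverable over }F\iff\Sigma\text{ has no solution in }F.$$
The implication $\Leftarrow$ also holds for finite fields. For $F\subset\mathbb R$, the equivalence also holds when only positive weights are allowed.

So classical recoverability, with positive real weights, is complete for the universal theory of the reals. Unless $\mathrm{NP}=\mathrm{coNP}$, no condition with short, efficiently checkable witnesses, such as scaffolds, characterizes recoverability.

All results concern linear networks. I do not extend the nonlinear version of Jekel's theorem, and I do not claim that gluing is necessary for arbitrary graphs.

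## 2. The gluing criterion

### 2.1 Definitions

For $Z\subset V$, put $Z^\circ=\{v:N[v]\subset Z\}$. A *$Z$-fort* is a finite, possibly empty, set $T\subset I$ with $U(T)\subset Z$. Forts and rule (V2) below are adapted from zero forcing; see [2].

A *fort system* for $Z_1,\dots,Z_n\subset V$ is a family of $(Z_i\cup Z_j)$-forts $T_{ij}$ with
$$T_{ii}=\varnothing,\qquad T_{ij}=T_{ji},\qquad T_{ik}\subset T_{ij}\cup T_{jk}.$$
The sets $Z_1,\dots,Z_n$ are *coherent* if every fort system satisfies $T_{ij}\subset Z_i^\circ\cup Z_j^\circ$ for all $i,j$.

The *visible* sets form the smallest family satisfying these rules.

* **(V1)** Subsets of $B$ are visible, and arbitrary unions of visible sets are visible.
* **(V2)** If $Z$ is visible, $v\in Z$ and $N[v]\setminus Z=\{y\}$, then $Z\cup\{y\}$ is visible.
* **(V3)** If $Z_1,\dots,Z_n$ ($n\geq1$) are visible and coherent, then $\bigcap_i Z_i$ is visible.

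Rule (V3) is the new ingredient. It is modeled on patching local sections in Čech cohomology.

Call $(b,Z)$ a *separating pair* if $Z$ is visible, $b\in B\setminus Z$, and no $(Z\cup\{b\})$-fort contains a neighbor of $b$. An edge $ab$ is *certified* if there is a separating pair $(b,Z)$ satisfying one of:

* **(S)** $\deg b=1$ and $a\in Z$;
* **(E)** $a\in B$ and $N[a]\setminus\{b\}\subset Z$.

A certified edge is a spike or a boundary edge. To *strip* a set of edges is to delete them and declare their endpoints to be boundary vertices.

**Definition.** $G$ is *recoverable by gluing* if there is a sequence $G=G_0,G_1,\dots$ that eventually removes every edge, where $G_{j+1}$ is obtained by stripping a set of edges certified in $G_j$, no two of which share an interior endpoint.

This is ordinary layer-stripping, except that we keep isolated boundary vertices, which have no effect.

### 2.2 Proof of Theorem 1(1)

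Suppose $\Lambda(w)=\Lambda(w')$, and let $L,L'$ be the two Laplacians. Call $(u,u')$ a *matched pair* if $u$ is $w$-harmonic, $u'$ is $w'$-harmonic, and their boundary data agree. Then $u=u'$ on $B$, and $Lu=L'u'$ on all of $V$. Every $w$-harmonic function belongs to a matched pair.

Let $F^{(Z)}$ denote the finitely supported functions with support in $Z$, and let $\langle f,u\rangle=\sum_v f(v)u(v)$. We use two facts.

* **(F1)** If $f\in F^{(V)}$ annihilates all $w$-harmonic functions, then $f\in LF^{(I)}$. Indeed, $F^V$ is the dual of $F^{(V)}$, and by symmetry of $L$ the harmonic functions form the annihilator of $LF^{(I)}$.
* **(F2)** If $g\in F^{(I)}$ and $Lg\in F^{(Z)}$, then $\operatorname{supp}g$ is a $Z$-fort. Indeed, at a vertex of $U(\operatorname{supp}g)$, the sum defining $Lg$ has exactly one nonzero term.

**Lemma 5.** If $Z$ is visible and $x\in Z$, there is $f\in F^{(Z)}$ with $u'(x)=\langle f,u\rangle$ for all matched pairs.

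*Proof.* We check that each rule preserves this property. For (V1) this is immediate. For (V2), solve $L'u'(v)=Lu(v)$ for $u'(y)$.

For (V3), let $x\in\bigcap Z_i$, and let $f_i\in F^{(Z_i)}$ represent $u'(x)$. By (F1), $f_i-f_1=Lg_i$ with $g_i\in F^{(I)}$. By (F2), the sets $T_{ij}=\operatorname{supp}(g_i-g_j)$ form a fort system.

Define $g(y)=g_i(y)$ for any $i$ with $y\notin Z_i^\circ$, and $g(y)=0$ if there is no such $i$. By coherence, this is a well-defined element of $F^{(I)}$. The function
$$f=f_1+Lg=f_i+L(g-g_i)$$
also represents $u'(x)$. If $v\notin Z_i$, then no vertex of $N[v]$ lies in $Z_i^\circ$. Hence $g=g_i$ on $N[v]$, and $f(v)=f_i(v)=0$. So $f$ is supported in $\bigcap Z_i$. ∎

Let $ab$ be certified by $(b,Z)$. Consider the identity $L'u'(v)-Lu(v)=0$, with $v=b$ in case (S) and $v=a$ in case (E). By Lemma 5 and $u'(b)=u(b)$, it takes the form
$$\langle f,u\rangle=0,\qquad f\in F^{(Z\cup\{b\})},\qquad f(b)=\pm(w_{ab}-w'_{ab}).$$
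By (F1) and (F2), $f=Lg$, where $\operatorname{supp} g$ is a $(Z\cup\{b\})$-fort. Thus $g$ vanishes on $N[b]$, so $f(b)=0$. Therefore $w_{ab}=w'_{ab}$.

It remains to show that the two behaviors still agree after a stripping step $G\to G^-$. Let $u$ be $w$-harmonic on $G^-$. The tips of the stripped spikes are isolated in $G^-$. Change $u$ at these tips so that it becomes harmonic on $G$, and choose a matching $u'$.

We know that $w=w'$ on the stripped edges. Equality of the boundary data at a tip therefore gives $u=u'$ at the other end of its spike. So $u$ and $u'$ agree at all ends of stripped edges and carry the same currents on those edges. They consequently have the same boundary data on $G^-$, and we may restore the original values at the isolated tips.

This proves one inclusion of behaviors, and the other follows by symmetry. Induction along the sequence $G_j$ gives $w=w'$. ∎

### 2.3 Proof of Theorem 1(2)

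For simple graphs, an *unramified harmonic morphism* $\pi:G\to H$ is a vertex map with these properties:

* Adjacent vertices map to equal or adjacent vertices.
* Interior vertices map to interior vertices.
* Each neighbor of $\pi(x)$ is the image of at most one neighbor of $x$, and of exactly one if $x$ is interior.

An edge is *collapsed* if its ends have the same image. Coverings, inclusions of harmonic subgraphs and projections of box products are examples of such morphisms.

For a finite set $T$ of interior vertices of $G$, we have
$$U(\pi T)\subset\pi\,U(T).\tag{1}$$
To see this, let $v\in U(\pi T)$ be adjacent to $\pi(t)$, with $t\in T$. Lift $v$ to a neighbor $\tilde v$ of $t$. Then $\tilde v\notin T$. Every neighbor of $\tilde v$ in $T$ maps to $\pi(t)$, and so equals $t$.

By (1), $\pi$ sends $\pi^{-1}(Z)$-forts to $Z$-forts.

Next, preimages of visible sets are visible. This is clear for (V1). For (V2), each interior vertex $\tilde y$ over $y$ has a neighbor $\tilde v$ over $v$, and $N[\tilde v]\setminus\pi^{-1}Z=\{\tilde y\}$. Boundary vertices over $y$ are covered by (V1), and we take the union. For (V3), fort systems push forward and $\pi^{-1}(Z^\circ)\subset(\pi^{-1}Z)^\circ$, so coherence pulls back.

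It follows that if $(b,Z)$ is separating and $\pi(\tilde b)=b$, then
$$\bigl(\tilde b,\ \pi^{-1}(Z\cup\{b\})\setminus\{\tilde b\}\bigr)\tag{2}$$
is separating. Here we use that $\pi^{-1}(b)$ consists of boundary vertices.

Suppose the next step in $H$ strips a set $X$, with a certificate chosen for each edge. In $G$, perform two steps.

1. Strip the collapsed edges over each vertex $b$ that is isolated (take $Z=\varnothing$) or is the vertex $b$ of a chosen certificate of type (S). The pairs (2) certify these edges with type (E).
2. Strip all edges over $X$. The pairs (2), formed in the new graph, certify them with the same types as their images. For type (S), the first step has left $\tilde b$ with degree one. No two of these edges share an interior endpoint.

After either step, $\pi$ is still an unramified harmonic morphism between the corresponding graphs. Every vertex of $H$ eventually becomes isolated, so every edge of $G$ is eventually removed. ∎

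### 2.4 Proof of Theorem 1(3)

We recall what is needed from [6, §§4.1, 4.4]. A scaffold is a set $S$ of oriented edges, containing no edge in both orientations. It induces a well-founded partial order $\prec$ on edges, in which each edge of $S$ is the greatest edge at its tail and the least edge at its head. An edge $e$ in its *Middle* has these properties:

* Each interior endpoint of an edge $\preceq e$ is the head of an edge of $S$.
* Each interior endpoint of an edge $\succeq e$ is the tail of an edge of $S$.

The scaffold *recovers* such an edge $e=ab$ if either $e$ is a spike with tip $b$ and neither orientation lies in $S$, or $e$ is a boundary edge with $(a\to b)\in S$. A graph is recoverable by scaffolds if it can be layer-stripped so that each removed edge is recovered by a scaffold of the current graph. It therefore suffices to prove the following.

**Lemma 6.** An edge recovered by a scaffold has a certificate whose visible set is obtained using only (V1) and (V2).

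*Proof.* Let $Z$ consist of $a$ and all endpoints of edges $\prec e$. Then $b\notin Z$, and (S) or (E) holds.

For $f\prec e$, let $Z_f$ be the set of endpoints of edges $\preceq f$. We prove by well-founded induction that $Z_f$ is visible. Let $W$ be the union of the sets $Z_{f'}$, $f'\prec f$, together with the boundary endpoints of $f$. It is visible.

An interior endpoint $y$ of $f$ is the head of an edge of $S$ that is $\preceq f$. So $y\in W$ unless $f=(v\to y)\in S$. In that case $N[v]\setminus\{y\}\subset W$, and (V2) adds $y$ if needed. This completes the induction. If $a$ is interior, it is the head of an edge $\prec e$. Hence $Z$ is visible.

Suppose a $(Z\cup\{b\})$-fort $T$ contains a neighbor of $b$. Then some vertex of $T$ lies on an edge $\succeq e$. Each such vertex $y$ is the tail of an edge $f_y\in S$, and $f_y\succ e$. Choose $y$ with $f_y$ maximal, and let $v$ be its head.

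Every edge at $v$ is $\succeq f_y\succ e$, so $v\notin Z\cup\{b\}$. If $v\in T$, then $f_v\succ f_y$. If $v$ has a second neighbor $y'\in T$, then $f_{y'}\succeq vy'\succ f_y$. Both contradict maximality. So $v\in U(T)\setminus(Z\cup\{b\})$, which is impossible. ∎

The proof uses only edges comparable with $e$. It therefore also covers the relaxation proposed in [6, §9.2], in which the rest of the scaffold is discarded.

## 3. Proof of Theorem 1(4)

Take interior vertices $x,y_1,y_2,y_3,y_4$, and put $Y=\{y_1,\dots,y_4\}$. Join $x$ to three boundary vertices $c_1,c_2,c_3$. Add nine further boundary vertices, called *links*. A link of color $k$ is adjacent to $c_k$ and to one or two *ends* in $Y$, as follows.

| Color | Ends of the links |
|---|---|
| 1 | $\{y_1\},\ \{y_1\},\ \{y_1,y_3\},\ \{y_2,y_4\}$ |
| 2 | $\{y_2\},\ \{y_2,y_3\}$ |
| 3 | $\{y_3,y_4\},\ \{y_4,y_1\},\ \{y_1,y_2\}$ |

### No edge is recovered by a scaffold

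Put $R_1=\{y_1,y_3\}$, $R_2=\{y_2,y_3\}$ and $R_3=\varnothing$. The table shows two facts:

* Every link with all its ends in $R_i$ has color $i$.
* No link of color $i$ belongs to $U(Y\setminus R_i)$.

Suppose $ab$ is certified by $(b,Z)$, with $Z$ obtained from (V1) and (V2) alone. No vertex has degree one, so the certificate has type (E). Thus $ab$ joins some $c_k$ to a link $\ell$ of color $k$.

Set $Q_a=Z^\circ\cup\{a\}$ and $Q_b=V\setminus Z$. These sets are disjoint, and $ab$ is the only edge between them. For both $v=a$ and $v=b$, we have:

> $(*)$ If $T\subset I$ contains a neighbor of $v$, then $U(T)$ meets $Q_v\setminus\{v\}$.

For $v=b$, this is the definition of a separating pair. For $v=a$, induction on (V1) and (V2) shows that whenever $T$ meets $Z$, the set $U(T)$ meets $Z^\circ$. The required vertex is the one used in (V2) when a vertex of $T$ is first added. Also $a\notin Z^\circ$.

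Apply $(*)$ to $c_k$ and $T=\{x\}$. This gives $c_j\in Q_{c_k}$ with $j\ne k$. Let $i$ be the third color, and apply $(*)$ to $\ell$ and $T=Y\setminus R_i$. This gives a link in $Q_\ell\setminus\{\ell\}$ of color $j$ or $k$, and hence a second edge between $Q_a$ and $Q_b$. This is a contradiction. By Lemma 6, no edge is recovered by a scaffold.

### The graph is recoverable by gluing

The sets $Z_k=N[c_k]$ are visible by (V2), and their intersection is $\{x\}$. Given a fort system for them, write $T^k=T_{ij}$, where $\{i,j,k\}=\{1,2,3\}$. Then $x\notin T^k$, since otherwise $c_k\in U(T^k)$. Moreover, no link of color $k$ has exactly one end in $T^k$.

The table now gives $y_1,y_3\notin T^1$ and $y_2,y_3\notin T^2$. Since $T^3\subset T^1\cup T^2$, we get $y_3\notin T^3$. The links of color 3 then give $T^3=\varnothing$. Hence $T^1=T^2\subset\{y_4\}$, and the link with ends $y_2,y_4$ shows that both are empty. So the $Z_k$ are coherent, and $\{x\}$ is visible.

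There is no nonempty $Z_k$-fort. Such a fort cannot contain $x$. It cannot meet $Y$ either, because every vertex of $Y$ is connected to a one-ended link by a chain of links avoiding color $k$. Thus $(\ell,Z_k\setminus\{\ell\})$ certifies each edge $c_k\ell$. Strip these nine edges.

Now treat $y=y_1,y_2,y_3,y_4,x$ in turn. At its turn, $y$ has two spikes, with tips $p,p'$. Its component contains a third spike, attached to another interior vertex if there is one. Any two interior vertices of the component share a link. Hence, for every nonempty set $T$ of these interior vertices, $U(T)$ contains a vertex outside $\{p,p',y\}$. If $y\notin T$, it contains a vertex outside $N[y]$.

So $(p,\{p',y\})$ certifies $yp$. After this edge is stripped, $(b,N[y]\setminus\{b\})$ certifies each remaining edge $yb$, and we strip these too. The numbers of spikes at the remaining vertices of $Y$ evolve as
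$$(2,1,0,0),\quad(2,1,1),\quad(2,2),\quad(3),$$
and $x$ has three. This verifies the hypothesis at every turn. ∎

## 4. Proof of Theorem 2

Let $F$ be an infinite field over which $G$ is recoverable. Consider a finite subgraph whose interior vertices are interior in $G$ and retain all their edges. It too is recoverable [6, §3.2]: two weightings of it with equal behavior still have equal behavior after all other edges of $G$ are given weight 1.

We need a variant of the Doob transform.

**Lemma 7.** Let $K$ be a finite weighted graph over $F$, let $b$ be a boundary vertex, and let $z$ be a function supported on the interior. Suppose that $Lz$ is supported in $N[b]$, and that some edge avoiding $b$ meets $\operatorname{supp}z$. Then $K$ is not recoverable over $F$.

*Proof.* For $t\in F$, define
$$Mu(x)=u(x)+t\,z(x)\,(u(b)-u(x)),\qquad L'=M^{\mathsf T}LM.$$
The matrix $L'$ is symmetric and kills constants. For $x,y\ne b$,
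$$L'_{xy}=(1-tz(x))(1-tz(y))L_{xy},\qquad L'_{xb}=(1-tz(x))\bigl(L_{xb}+t\,Lz(x)\bigr).$$
So for all but finitely many $t$, the matrix $M$ is invertible and $L'$ is the Laplacian of a weighting $w'\neq w$ of $K$.

The map $M$ preserves boundary values, so $M^{\mathsf T}\psi=\psi$ for every $\psi$ supported on the boundary. For such $\psi$, we have $L'u=\psi$ if and only if $L(Mu)=\psi$. Hence $\Lambda(w')=\Lambda(w)$. ∎

For finite $T\subset I$, let $K_T$ be the subgraph formed by the edges meeting $T$, with interior $T$. Choose $z$ with support $T$ and with distinct values on $T$. Following [6, §7.1], we choose the weights after the potential. Given a nowhere-zero antisymmetric edge function $j$, the weights
$$w_{xy}=\frac{j(x,y)}{z(x)-z(y)}\tag{3}$$
satisfy $Lz(x)=\sum_yj(x,y)$. Every finite bridgeless multigraph has a nowhere-zero circulation over $F$, namely a generic linear combination of its cycles.

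**Part 1.** Suppose $T$ is a minimal nonempty set with $|U(T)|\le2$. We claim that $K^0=K_T-U(T)$ has no bridge.

Otherwise, divide its vertices into $W_1,W_2$, joined by a single edge $e$, and put $T_i=T\cap W_i$. Every vertex of $K^0$ outside $T$ has at least two neighbors in $T$. Hence both $T_i$ are nonempty.

The set $U(T_i)$ consists of the vertices of $U(T)$ attached to $T_i$ and at most one end of $e$. That end is the far end if the end in $W_i$ lies in $T$, and is the end in $W_i$ otherwise. So $|U(T_1)|+|U(T_2)|\le4$, contradicting minimality.

By (3), we can weight $K^0$ so that its Laplacian satisfies $L^0z=0$. If $U(T)=\varnothing$, adjoin an isolated boundary vertex $b$. Lemma 7 then shows that $K_T$ is not recoverable.

Otherwise, $K_T$ is $K^0$ with one or two spikes $p_kq_k$ added, where $q_k\in T$. Give them resistances (reciprocal weights) $r_k=1$. For harmonic $u$, let $\psi_k=Lu(p_k)$. Then
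$$0=\langle z,L^0u\rangle=\sum_kz(q_k)\psi_k.$$
Put
$$r_1'=r_1+t\,z(q_1)^2,\qquad r_2'=r_2-t\,z(q_2)^2,\qquad u'=u-t\,z(q_1)\psi_1\,z.$$
Omit $r_2'$ if there is only one spike, and choose $t\neq0$ so that the new resistances are nonzero.

We have $L^0u'=L^0u$ and $u'(p_k)-u'(q_k)=r_k'\psi_k$. So $u'$ is harmonic for the new weights and has the same boundary data as $u$. The construction is reversed by changing the sign of $t$. Thus $K_T$ is not recoverable, a contradiction.

**Part 2.** Suppose $U(T)\subset N[b]$ with $b\notin T$. In $K_T$, identify all vertices of $U(T)$ to a single vertex.

The resulting multigraph has no bridge. Otherwise, some vertex set $W$ avoiding the identified vertex would be left by exactly one edge $e$. As above, $T\cap W$ would be nonempty and $U(T\cap W)$ would consist of ends of $e$. This contradicts Part 1.

So (3) gives weights on $K_T$ for which $Lz$ is supported in $U(T)$. Add the remaining edges at $b$ with weight 1, keeping $T$ as the interior. Since $|U(T)|\ge3$, some edge meets $T$ and avoids $b$. Lemma 7 gives a contradiction.

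Finally, suppose $G$ is finite. After deleting all boundary edges, every vertex of $U(I)$ is the tip of a spike. Contract one spike and repeat. These operations do not change $U(T)$ for sets $T$ in the remaining interior. By Part 1, the process removes every edge. ∎

## 5. Proof of Theorem 3

First let $\Gamma$ be left-ordered. Take $a=\min A$, and choose $c\in C$ with $c^{-1}=\max C^{-1}$. If $ac=a'c'$, then $a'=ac\,c'^{-1}\le ac\,c^{-1}=a$, so $a'=a$ and $c'=c$. The reversed order gives the same conclusion for $\max A$. Hence (P) holds.

The implications $1\Rightarrow2\Rightarrow3$ follow from Theorem 1. We describe a Cayley graph by a finite generating set $S=S^{-1}$ containing $1$, so that the closed neighborhood of $v$ is $vS$.

### Proof of $3\Rightarrow4$

Suppose (P) fails for $A,C$. Then there is $b\in A$ such that no element of $T=A\setminus\{b\}$ occurs in a unique product.

Let $S_0\ni1$ be a finite symmetric generating set, and put $S=CS_0C^{-1}$. This set is symmetric and contains a conjugate of $S_0$, so it generates $\Gamma$. Take the domain induced on $AS$, with interior $T$.

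Let $v\in U(T)$, and write $v=tcsc'^{-1}$ with $t\in T$, $c,c'\in C$ and $s\in S_0$. There is another factorization $tc=ac''$ with $a\in A\setminus\{t\}$. Hence $v\in aS$. Since $t$ is the only neighbor of $v$ in $T$, we must have $a=b$. Thus $U(T)\subset N[b]$, and by Theorem 2 the domain is not recoverable over any infinite field.

### Proof of $4\Rightarrow1$

Fix $S$, a finite domain $G$, and a surjection $\phi:\Gamma\to\mathbb Z^2$. The polygon $\Pi=\operatorname{conv}\phi(S)$ is centrally symmetric and has $0$ in its interior. For a nonzero linear functional $\xi$ on $\mathbb R^2$, write $\xi(v)$ for $\xi(\phi(v))$, and put $h(\xi)=\max_\Pi\xi>0$. For a finite set $A\subset\Gamma$, let $A_\xi$ be the subset on which $\xi$ is maximal.

**Lemma 8.** For finite nonempty $A\subset\Gamma$, there are $y\in A_\xi$ and $v\notin A$ such that
$$vS\cap A=\{y\},\qquad \xi(v)=\xi(y)+h(\xi).$$
If $|A_\xi|\ge2$, there are at least two choices of $y$.

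*Proof.* Take $v=ys$ to be a unique product in $A_\xi\times S_\xi$, using (P) if $|A_\xi|\ge2$. By maximality, every factorization of $v$ in $A\times S$ lies in $A_\xi\times S_\xi$. ∎

Applying the lemma to a fort gives
$$Z\subset\{\xi\le c\},\ \ T\text{ a }Z\text{-fort},\ \ y\in T\quad\Longrightarrow\quad \xi(y)+h(\xi)\le c.\tag{4}$$

**Lemma 9.** For every $z\in\mathbb Z^2$, the fiber $V\cap\phi^{-1}(z)$ is visible.

*Proof.* The argument is modeled on the computation of Čech cohomology on a toric surface. Let $\xi_1,\dots,\xi_n$ be the outer normals of the sides of $\Pi$, in cyclic order, scaled so that $h(\xi_k)=1$. With indices modulo $n$, put
$$Z_i=\{v\in V:\xi_k(v)\le\xi_k(z)\text{ for }k=i,i+1\}.$$
The intersection of these sets is the fiber.

*Each $Z_i$ is visible.* Start with $Z_i\cap B$. Let $T\neq\varnothing$ be the set of vertices of $Z_i$ not yet added. Apply Lemma 8 to $T$ and $-(\xi_i+\xi_{i+1})$, obtaining $y$ and $v$. Then $\phi(v)=\phi(y)-p$, where $p$ is the vertex of $\Pi$ between sides $i$ and $i+1$. Hence $\xi_k\le\xi_k(y)$ on $vS$ for $k=i,i+1$. So $N[v]\subset Z_i$ and $N[v]\cap T=\{y\}$, and (V2) adds $y$.

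*The sets $Z_i$ are coherent.* Fix a fort system and $y\in I$. Call $k$ *good* if $\xi_k(z-\phi(y))<1$. Since $y$ retains all its neighbors, $y\notin Z_i^\circ$ holds exactly when $i$ or $i+1$ is good.

We have $Z_{k-1}\cup Z_k\subset\{\xi_k\le\xi_k(z)\}$. So (4) gives $y\notin T_{k-1,k}$ for every good $k$.

The $\xi_k$ are the vertices of the polar polygon of $\Pi$, and goodness is a linear inequality in $\xi_k$. The good indices therefore form a cyclic interval. Repeated use of $T_{ik}\subset T_{ij}\cup T_{jk}$ along this interval gives $y\notin T_{ij}$ whenever $y\notin Z_i^\circ\cup Z_j^\circ$. This is coherence, and (V3) applies. ∎

Stripping an edge of a finite domain leaves a finite domain. It therefore suffices to certify one edge. If $I=\varnothing$, every edge $ab$ is certified by $(b,V\setminus\{b\})$.

Otherwise, fix $\xi\ne0$, and put
$$c=\max_I\xi,\qquad W=\{v\in V:\xi(v)\ge c\}.$$
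By (4), applied to $-\xi$, there is no nonempty $W$-fort. We claim that $W\setminus\{b\}$ is visible for every $b\in W\cap B$.

* If $\xi(b)>c$, this set is a union of boundary vertices and of fibers at level $c$. Apply Lemma 9.
* If $\xi(b)=c$, start with $(W\cap B)\setminus\{b\}$. Let $T\neq\varnothing$ be the set of interior vertices of $W$ not yet added. All of $T\cup\{b\}$ lies at level $c$. Lemma 8, applied to this set, gives $y\ne b$ and a vertex $v$ at level $c+h(\xi)$. Then $N[v]\subset W\setminus\{b\}$ and $N[v]\cap T=\{y\}$, so (V2) adds $y$.

Thus $(b,W\setminus\{b\})$ is separating for every $b\in W\cap B$.

Lemma 8, applied to $I$, gives a boundary vertex $v$ that has exactly one interior neighbor and satisfies $N[v]\subset W$. If $\deg v=1$, its edge is certified with type (S). Otherwise $v$ has a boundary neighbor $b$, and $vb$ is certified with type (E). ∎

## 6. Proof of Theorem 4

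We encode arithmetic by incidences, as in the constructions of von Staudt and Mnëv, and then encode incidences by a graph.

### Step 1: nonzero unknowns

Introducing unknowns for intermediate results, rewrite $\Sigma$ using only equations $x=1$, $x+y=z$ and $xy=z$. Substitute $x=x^+-x^-$ for each unknown. Expand, and move terms so that each side of each equation is a sum of monomials. Add a new unknown $s$ to both sides.

Now introduce unknowns for the monomials and for the partial sums, starting each sum at $s$. Equate two final sums $A,A'$ by the equation $1\cdot A=A'$. This gives a system $\Sigma'$ of equations $x+y=z$ and $xy=z$, in a set of symbols that includes the constant $1$.

A solution of $\Sigma'$ yields a solution of $\Sigma$. Over an infinite field, a solution of $\Sigma$ yields a solution of $\Sigma'$ with all values nonzero: choose nonzero $x^\pm$ and then a generic $s$. Over a subfield of $\mathbb R$, all values can be taken positive.

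### Step 2: an incidence configuration

We list formal *points* $p$ and *planes* $\alpha$, prescribe their supports in $\{1,2,3,4\}$, and declare certain point–plane pairs incident. A *realization* assigns vectors in $F^4$ with exactly the prescribed supports, such that $\sum_i\alpha_ip_i=0$ for all incident pairs. Nothing is required of other pairs.

* For every symbol $x$, take planes $\alpha^x$ and $\beta^x$ with supports $\{1,3\}$ and $\{2,3\}$. In a realization, their equations are $p_1=a_xp_3$ and $p_2=b_xp_3$, with $a_x,b_x\neq0$.

* A *ratio gadget* for a list of pairs of symbols has two new planes, with supports $\{1,4\}$ and $\{2,4\}$. For each pair $(x,y)$ in the list, it has a new point of full support, incident to these two planes and to $\alpha^x,\beta^y$. This forces $a_x/b_y$ to be constant along the list. Use one gadget for the list of all pairs $(x,x)$. For each equation $xy=z$, use one for the list $(z,y),(x,1)$.

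* For each equation $x+y=z$, take a new plane with support $\{1,2,3\}$ and three new points incident to it. The first has support $\{1,3\}$ and lies on $\alpha^z$. The second has support $\{2,3\}$ and lies on $\beta^z$. The third has support $\{1,2,3\}$ and lies on $\alpha^x$ and $\beta^y$. This forces $a_x/a_z+b_y/b_z=1$.

In any realization, the assignment $x\mapsto a_x/a_1=b_x/b_1$ solves $\Sigma'$.

Conversely, a solution of $\Sigma'$ with nonzero values gives the following realization.

* Take $\alpha^x=(1,0,-x,0)$ and $\beta^x=(0,1,-x,0)$.
* In a gadget with common ratio $\rho$, take the planes $(1,0,0,-\rho)$ and $(0,1,0,-1)$, and the points $(x,y,1,y)$.
* For a sum, take the plane $(1,1,-z,0)$ and the points $(z,0,1,0)$, $(0,z,1,0)$ and $(x,y,1,0)$.

For a positive solution, all nonzero point coordinates are positive, and the nonzero plane coordinates have the signs $\varepsilon=(1,1,-1,-1)$.

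### Step 3: the graph

Let $H$ have as vertices the numbers $1,2,3,4$, the points and the planes. Join $i$ to each point or plane whose support contains $i$. Among the points and planes, join every two distinct vertices unless they form an incident pair. The vertices $1,\dots,4$ are mutually nonadjacent.

Form $G_\Sigma$ by attaching a spike at each of $1,2,3,4$, and make these four vertices its interior. Contracting the spikes leaves only boundary edges, so $G_\Sigma$ is layerable.

For a weighting of $G_\Sigma$, let $L$ now denote the Laplacian of $H$. Let $R$ be the diagonal matrix with the spike resistances $r_i$ in positions $1,\dots,4$ and zeros elsewhere. Labeling the tip at $i$ by $i$, we have
$$\Lambda(w)=\{(u+RLu,\ Lu):u\in F^{V(H)}\}.$$

For a second weighting, put $D=R-R'$, with diagonal entries $d_i$. A function matching $u$ must be $u'=u+DLu$. Thus $\Lambda(w)\subset\Lambda(w')$ is equivalent to
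$$L-L'=L'DL.\tag{5}$$
The transpose of (5) gives the reverse inclusion. So (5) is equivalent to $\Lambda(w)=\Lambda(w')$.

**Non-recoverability gives a solution.** Suppose (5) holds with $w\neq w'$, over any field. Then $D\neq0$. An incident pair $\alpha,p$ is a non-edge of $H$, so
$$\sum_{i=1}^4L'_{\alpha i}\,d_i\,L_{ip}=0.\tag{6}$$
The first ratio gadget contains a point of full support incident to planes with supports $\{1,3\}$, $\{2,3\}$ and $\{1,4\}$. The corresponding equations (6) show that if one $d_i$ is nonzero, then all four are.

The vectors $(L_{ip})_i$ and $(L'_{\alpha i}d_i)_i$ therefore have the prescribed supports. By (6) they form a realization, so $\Sigma$ has a solution.

**A solution gives non-recoverability.** Let $F$ be infinite, and take the realization from Step 2. Give the edge $ip$ weight $p_i$, the edge $i\alpha$ weight $\varepsilon_i\alpha_i$, and all other edges weight 1. Let $c_i$ be column $i$ of $L$, and define
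$$L'=L-t\sum_{i=1}^4\varepsilon_i\,c_ic_i^{\mathsf T},\qquad d_i=\frac{t\varepsilon_i}{1-t\varepsilon_iL_{ii}},\qquad r_i'=1-d_i.$$

Since $1,\dots,4$ are mutually nonadjacent, column $i$ of $L'$ is $(1-t\varepsilon_iL_{ii})c_i$. This proves (5), and shows that $L'$ vanishes on the non-edges that contain some $i$. The other non-edges are the incident pairs, where
$$L'_{\alpha p}=-t\sum_i\alpha_ip_i=0.$$

The matrix $L'$ is symmetric and kills constants. For all but finitely many $t$, the data $L',r_i'$ therefore define a weighting $w'\ne w$ with the same behavior. For a positive solution, $w$ is positive, and so is $w'$ for small rational $t\neq0$. ∎

**Corollary 10.** For finite graphs, the following hold.

1. Over each infinite field $F$, non-recoverability is polynomial-time equivalent to solvability of integer polynomial systems in $F$. Recoverability with positive real weights is $\forall\mathbb R$-complete.
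2. Recoverability over any given infinite field is coNP-hard, and so is recoverability over all fields simultaneously.
3. Some graph is recoverable over $\mathbb R$ but not over $\mathbb C$. For each prime $p$, some graph is recoverable over an infinite field exactly when the characteristic is $p$.

*Proof.* For (1), Theorem 4 gives one reduction. For the other, recall that $\dim\Lambda(w)=|B|$ for every finite network [6, §8.2]. Non-recoverability thus asserts the existence of weightings $w\neq w'$ and $|B|$ matched pairs whose matrix of boundary data has a left inverse. This is a polynomial system of polynomial size. Nonvanishing is expressed using inverses, the condition $w\ne w'$ by $\sum_e\lambda_e(w_e-w'_e)=1$, and real positivity using squares.

For (2), encode Boolean satisfiability by the equations $x(x-1)=0$ and one product equation for each clause. Solvability of this system does not depend on the field.

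For (3), use the equations $x^2+1=0$ and $px=1$. ∎

The recent preprint [9] states that no algorithm decides whether an integer polynomial has a rational zero. Granting that result, Theorem 4 shows that recoverability over $\mathbb Q$ is undecidable, for signed or positive weights, already on graphs with four interior vertices. Nothing else in this paper depends on [9].

## References

1. Y. Alexandr, B. Burks, S. Chepuri, P. Commins, *Recovering conductances of resistor networks in a punctured disk*, arXiv:1812.01517.
2. B. Brimkov, C. Fast, I. Hicks, *Computational approaches for zero forcing and related problems*, European J. Oper. Res. 273 (2019).
3. E. Curtis, D. Ingerman, J. Morrow, *Circular planar graphs and resistor networks*, Linear Algebra Appl. 283 (1998).
4. Y. Colin de Verdière, I. Gitler, D. Vertigan, *Réseaux électriques planaires II*, Comment. Math. Helv. 71 (1996).
5. M. Deng, B. Jin, *On the uniqueness of the discrete Calderón problem on multi-dimensional lattices*, arXiv:2509.18203.
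6. D. Jekel, *Layering ∂-graphs and networks*, arXiv:1601.00247.
7. D. Jekel, A. Levy, W. Dana, A. Stromme, C. Litterell, *Algebraic properties of generalized graph Laplacians: resistor networks, critical groups, and homological algebra*, arXiv:1604.07075.
8. W. Johnson, *Circular planar resistor networks with nonlinear and signed conductors*, arXiv:1203.4045.
9. OpenAI, *Hilbert's tenth problem over the rational numbers*, preprint, September 2026, github.com/openai/math.
10. A. van der Schaft, *The flow equations of linear resistive electrical networks*, arXiv:1712.10263.
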